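\documentclass[12pt,letterpaper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage{enumitem}
\usepackage[margin=1.1in]{geometry}

\setlist[enumerate]{label={\rm(\alph*)},itemsep=0pt,topsep=3pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bPi}{\boldsymbol{\Pi}}
\newcommand{\bSigma}{\boldsymbol{\Sigma}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\qc}{qc}

\title{Topological annihilators of compactly generated subgroups%
\thanks{2020 Mathematics Subject Classification: 22C05 03E15 43A46
(03E35 22B05 54A20 54H11)}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

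\maketitle

\begin{abstract}
The {\em $\g$-closure} $\g_G(H)$ of a subgroup $H$ of a locally compact abelian
group $G$ consists of the points at which every sequence of characters that tends
to $0$ on $H$ also tends to $0$. Countable subgroups are known to be $\g$-closed.
We determine the complexity of the $\g$-closure for subgroups generated by compact
sets. If $G$ is not discrete, then every $\bPi^1_2$ set is a basis of $\g_G(H)/H$
for some such subgroup $H$. If $G$ is also second countable, then being $\g$-closed
is a $\bPi^1_3$-complete property of these subgroups, and so it has no description
simpler than its definition. We obtain an explicit precompact group topology on
$\Z$ whose sequentially continuous characters are all continuous if and only if
every real is constructible, and another one that has a discontinuous sequentially
continuous character if and only if $0^\#$ exists. For Polishable subgroups, in
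contrast, the $\g$-closure is given by an $F_{\sigma\delta}$ formula.
\end{abstract}

\section{Introduction}
\label{sect:intro}

Let $\T=\mathbb{R}/\Z$, and let $G$ be an abelian topological group with Pontryagin
dual $\hat G$. Each sequence $\underline u=(u_n)$ in $\hat G$ has a topological
annihilator $s_{\underline u}(G)=\{y\in G\mid u_n(y)\longrightarrow 0\}$. We call
$\underline u$ {\em null on} a subgroup $H\leq G$ if $H\leq s_{\underline u}(G)$.
Dikranjan, Milan and Tonolo \cite{DMT} introduced the closure operator
\begin{equation}
\g_G(H)=\bigcap\{s_{\underline u}(G)\mid \underline u \text{ is null on } H\}.
\end{equation}
The subgroup $H$ is {\em $\g$-closed} if $\g_G(H)=H$, and {\em $\g$-dense} if
$\g_G(H)=G$. The basic result on this operator is the following one, which for the
circle goes back to B\'{\i}r\'o, Deshouillers and S\'os \cite{BDS}.

\begin{theorem}[\cite{Luk}, \cite{DK}, \cite{BSW}] \label{thm:countable}
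In a compact abelian group, all countable subgroups are $\g$-closed.
\end{theorem}

Luk\'acs \cite{Luk} proved this by reading the $\g$-closure in terms of automatic
continuity. Let $K$ be a compact abelian group, let $A=\hat K$, and let $\tau_H$ be
the precompact group topology of pointwise convergence on $H\leq K$. The continuous
characters of $(A,\tau_H)$ are the elements of $H$ (cf.~\cite{CR}), and the
sequentially continuous ones are the elements of $\g_K(H)$
(cf.~\cite[2.9, 4.1]{Luk}). For countable $H$ the two notions agree, because
$\tau_H$ is first countable. To describe the $\g$-closed subgroups is thus to
describe the precompact abelian groups on which sequences suffice for testing the
continuity of characters.

Beyond the countable case, several partial results are known. A $\g$-closed
subgroup of a compact group is realcompact \cite[1.3]{Luk}, although this is no
restriction in a metrizable group. Gabriyelyan showed that reflexive Polish groups
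are $\g$-closed in their Bohr compactifications, and identified the dense
$\g$-closed subgroups with the duals of maximally almost periodic $s$-groups
\cite{Gab2}. Hart and Kunen \cite{HK} constructed $\g$-dense $F_{\sigma\delta}$
subgroups of measure zero. Dikranjan and Kunen \cite{DK} observed that increasing
unions of sequences of closed subgroups are $\g$-closed, and asked about arbitrary
$F_\sigma$ subgroups. These need not be $\g$-closed: Rudin's independent compact
subset of $\T$ that carries a measure with Fourier coefficients tending to zero
\cite{Rud1} generates a proper $\g$-dense subgroup. One is left with the problem of
deciding which $F_\sigma$ subgroups are $\g$-closed, and what the closures of the
others look like.

\bigskip

In this paper, we determine the exact complexity of this problem. We call a
subgroup {\em compactly generated} if it is the subgroup $\langle C\rangle$
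generated algebraically by a compact set $C$. Such subgroups are $\sigma$-compact.
For the projective classes $\bSigma^1_n$ and $\bPi^1_n$ we refer to \cite{Kec}, and
for their lightface versions, the constructible universe $\mathsf L$, and $0^\#$, to
\cite{Jech}. Our main results are Theorems~\ref{thm:realize}--\ref{thm:indep}, which
are proved in sections~\ref{sect:complexity} and~\ref{sect:integers}.

In a second countable locally compact group, counting quantifiers shows that the
$\g$-closure of an analytic subgroup is $\bPi^1_2$. The first theorem is a converse.

\begin{theorem} \label{thm:realize}
Let $G$ be a non-discrete locally compact abelian group. There are a prime $p$ and a
topological embedding $\iota\colon 2^\omega\rightarrow G$ with the following
property. For every $\bPi^1_2$ set $Q\subseteq 2^\omega$, there is a compactly
generated subgroup $H\leq G$ such that $\iota^{-1}(\g_G(H))=Q$, and $\g_G(H)/H$ is a
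vector space over $\F_p$ with basis $(\iota(x)+H)_{x\in Q}$. If $G=\T$, then any
prime $p$ can be used.
\end{theorem}

In particular, the $\g$-closure of a compactly generated subgroup of $\T$ need not be
Borel, or even $\bSigma^1_2$. Let $\mathcal K(G)$ be the space of compact subsets of
$G$ with the Vietoris topology.

\begin{theorem} \label{thm:complete}
Let $G$ be a non-discrete second countable locally compact abelian group. Then the
set $\{C\in\mathcal K(G)\mid \langle C\rangle \text{ is $\g$-closed in } G\}$ is
$\bPi^1_3$-complete with respect to Borel reductions. In particular, it is not
$\bSigma^1_3$.
\end{theorem}

Thus, no criterion for $\g$-closedness is simpler, in the projective hierarchy, than
the definition. For instance, no criterion can consist in the existence of a
countable object (a sequence of characters, a measure, a code for a Polish topology)
with a Borel, or even $\bPi^1_2$, property.

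The problem is beyond the reach of ZFC even for single, explicit subgroups. A set
$C\subseteq\T$ is {\em effectively closed} if some algorithm lists open arcs with
rational endpoints whose union is $\T\setminus C$.

\begin{theorem} \label{thm:indep}
There are effectively closed sets $C_1,C_2,C_3\subseteq\T$, given by fixed
algorithms, such that ZFC proves the following about the dense subgroups
$H_i=\langle C_i\rangle$ of\/ $\T$.
\begin{enumerate}
\item $H_1$ is $\g$-closed if and only if every real is constructible.
\item $H_2$ is $\g$-closed if and only if $0^\#$ does not exist. If $0^\#$ exists,
then $H_2$ has index $2$ in $\g_\T(H_2)$.
\item The index of $H_3$ in $\g_\T(H_3)$ is the cardinality of $\omega_1^{\mathsf L}$.
\end{enumerate}
\end{theorem}

In elementary terms, (a) concerns the statement: {\em for every $y\in\T$ outside
$\langle C_1\rangle$, there are integers $u_n$ such that $u_nc\longrightarrow 0$ for
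all $c\in C_1$, but $u_ny$ does not tend to $0$}. It holds in $\mathsf L$ and fails
as soon as a real is added to $\mathsf L$, so it is independent of ZFC. Part (b) may
be compared with the theorem of Varopoulos \cite{Var}, by which a locally compact
group with a discontinuous sequentially continuous character must have
Ulam-measurable cardinality. Here, the existence of such a character on the
{\em countable} group $(\Z,\tau_{H_2})$ is equivalent to a large cardinal hypothesis.

We complement these results with a formula for subgroups that are {\em Polishable},
that is, carry a finer Polish group topology. This class contains the countable
subgroups, and also the subgroups $s_{\underline u}(K)$ of compact metrizable groups
(cf.~\cite{Gab1}). We write $\|\theta\|$ for the distance from $\theta\in\T$ to $0$.
The {\em quasi-convex hull} $\qc(B)$ of $B\subseteq G$ is the closed set of all
$y\in G$ such that $\|u(y)\|\leq\frac14$ whenever $u\in\hat G$ and
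$\|u(b)\|\leq\frac14$ for all $b\in B$.

\begin{theorem} \label{thm:polishable}
Let $H$ be a Polishable subgroup of an abelian topological group $G$. With respect to
the Polish topology of $H$, let $(U_k)$ be a base at $0$, and let
$D_0\subseteq D_1\subseteq\cdots$ be finite sets whose union is a dense subgroup. Then
\begin{equation}
\g_G(H)=\bigcap_k\bigcup_n\qc(U_k\cup D_n).
\end{equation}
In particular, $\g_G(H)$ is an $F_{\sigma\delta}$ subset of $G$.
\end{theorem}

\bigskip

The closest earlier work on the descriptive side is that of Becker, Kahane and
Louveau \cite{BKL}, who proved that several classes of compact thin sets in harmonic
analysis are $\bSigma^1_2$-complete. In the formulation of Greb\'{\i}k and
Hru\v{s}\'ak \cite{GH}, their work shows that tallness of $F_\sigma$ ideals is
$\bPi^1_2$-complete. An ideal containing the finite sets is a subgroup of
$\F_2^\omega$, and it is tall exactly when it is $\g$-dense. So these results
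already show that $\g$-{\em density} is $\bPi^1_2$-complete, and they are our
starting point. They do not, however, control the $\g$-closure of a subgroup that
fails to be $\g$-dense. To reach $\g$-{\em closedness} and the third projective
level, one has to know the whole closure: each tall ideal should contribute exactly
one new dimension, and each ideal that is not tall should contribute nothing.

We achieve this in section~\ref{sect:tall} for the groups $\F_p^\omega$, using
$\F_p$-valued measures. A gluing argument bounds the $\g$-closure from above, and a
diagonal argument bounds it from below. In section~\ref{sect:kronecker}, we show that
a Kronecker Cantor set reproduces the operator $\g$ of every compact metrizable
abelian group; in particular, the circle is universal for the $\g$-closure.
Sections~\ref{sect:complexity} and~\ref{sect:integers} combine these two results.

Compact and locally compact groups are Hausdorff throughout. If $G'$ is a closed
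subgroup of a locally compact abelian group $G$, then the characters of $G'$ extend
to $G$, and $G'$ is an intersection of kernels of characters of $G$. Consequently,
\begin{equation} \label{eq:closed}
\g_G(H)=\g_{G'}(H)\quad\text{for every } H\leq G'.
\end{equation}

\section{Tall families and measures}
\label{sect:tall}

In this section, $p$ is a fixed prime, and $\F=\F_p$ is identified with the subgroup
of $\T$ of order $p$. We put $X=2^\omega$.

We first fix codes for $\bPi^1_2$ sets. Let $\mathcal R$ be the Cantor space of all
subsets of the countable set $\bigcup_{j\geq 1}(2^j\times2^j\times\omega^j)$. For
$R\in\mathcal R$, put
\begin{equation} \label{eq:QR}
Q_R=\{x\in X\mid \forall y\in2^\omega\ \exists\gamma\in\omega^\omega\
\forall j\geq1\ (x|j,y|j,\gamma|j)\in R\}.
\end{equation}
By the usual normal form, every $\bPi^1_2$ subset of $X$ is some $Q_R$, and for a
lightface $\Pi^1_2$ set one can take $R$ recursive (cf.~\cite[Chapter~25]{Jech}). As
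for the circle, a subset of a Cantor space is {\em effectively closed} if its
complement is the union of a recursively enumerable family of basic clopen sets.

\begin{theorem} \label{thm:Fp}
Let $K=\F^\omega$. There are a topological embedding $\iota\colon X\rightarrow K$ and
sets $C_R\subseteq K$ $(R\in\mathcal R)$ such that, with $H_R=\langle C_R\rangle$:
\begin{enumerate}
\item $\{(R,\mu)\mid\mu\in C_R\}$ is effectively closed in $\mathcal R\times K$;
\item the cosets $\iota(x)+H_R$ $(x\in X)$ are linearly independent in $K/H_R$;
\item $\g_K(H_R)=H_R+\langle\iota(Q_R)\rangle$.
\end{enumerate}
\end{theorem}

The proof occupies the rest of the section. Fix $R\in\mathcal R$.

Let $T=2^{<\omega}$, ordered by extension, and identify subsets of $T$ with points of
$2^T$. A family $\mathcal P\subseteq2^T$ is {\em tall} if every infinite subset of $T$
has infinite intersection with some member of $\mathcal P$. For $x\in X$, we call a
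finite chain $t_0\subsetneq t_1\subsetneq\dots\subsetneq t_k$ in $T$
{\em $x$-admissible} if there is $c\in\omega^k$ such that
\begin{equation} \label{eq:admissible}
c(i)\leq|t_i|\ \text{ for } i<k,\qquad\text{and}\qquad
(x|j,t_k|j,c|j)\in R\ \text{ for } 1\leq j\leq k.
\end{equation}
(Note that $|t_k|\geq k$.) Let $\mathcal P_x$ consist of all antichains in $T$,
together with the chains all of whose non-empty finite subsets are $x$-admissible.
The next lemma is a version of the results of \cite{BKL} and \cite{GH} mentioned
above (see also \cite[37.14]{Kec}). We include a proof, since we need the uniformity
in $R$.

\begin{lemma} \label{lemma:tall}
\mbox{}
\begin{enumerate}
\item The relation $I\in\mathcal P_x$ is effectively closed in $(R,x,I)$.
\item $\mathcal P_x$ contains all singletons, and no finitely many members of
$\mathcal P_x$ cover $T$.
\item $\mathcal P_x$ is tall if and only if $x\in Q_R$.
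\end{enumerate}
\end{lemma}

\begin{proof}
(a) Being a chain and being an antichain are effectively closed conditions. The
admissibility of a given finite chain is decided by a bounded search that inspects
finitely many coordinates of $R$ and $x$.

(b) Singletons are antichains. Given finitely many chains and antichains, pick
$y\in2^\omega$ that is not the union of any of the chains. Each of the given sets
meets $\{y|n\mid n\in\omega\}$ in a finite set.

(c) Let $x\in Q_R$, and let $J\subseteq T$ be infinite. By Ramsey's theorem, $J$
contains an infinite antichain or an infinite chain. In the first case we are done.
In the second case, let $y$ be the union of the chain, and take $\gamma$ for $x$ and
$y$ as in (\ref{eq:QR}). Choose $t_0\subsetneq t_1\subsetneq\cdots$ in the chain with
$|t_i|\geq\gamma(i)$. For $i_0<\dots<i_k$ one has $|t_{i_l}|\geq|t_l|\geq\gamma(l)$,
so $c=\gamma|k$ shows that $t_{i_0},\dots,t_{i_k}$ is $x$-admissible. Thus,
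$\{t_i\mid i\in\omega\}\in\mathcal P_x$.

Conversely, suppose that $\mathcal P_x$ is tall, and let $y\in2^\omega$. Some
$I\in\mathcal P_x$ contains infinitely many initial segments of $y$. Then $I$ is a
chain $t_0\subsetneq t_1\subsetneq\cdots$ with union $y$. The sequences
$c\in\omega^k$ $(k\in\omega)$ that satisfy (\ref{eq:admissible}) for $t_0,\dots,t_k$
form an infinite, finitely branching tree. By K\"onig's lemma, it has a branch
$\gamma$, and $(x|j,y|j,\gamma|j)\in R$ for all $j\geq1$. Hence, $x\in Q_R$.
\end{proof}

For a zero-dimensional compact metrizable space $Z$, let $D(Z)$ be the countable
vector space of locally constant functions $Z\rightarrow\F$, and let $M(Z)$ be the
compact group of all linear functionals on $D(Z)$. We view $m\in M(Z)$ as a finitely
additive measure, and write $m(V)=m(1_V)$ for clopen $V$. The {\em support}
$\supp m$ is the closed set of points each of whose neighborhoods contains a clopen
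set $V$ with $m(V)\neq0$. By compactness, $m(h)=0$ whenever $h\in D(Z)$ vanishes on
$\supp m$. So a measure with empty support is zero, and a measure with finite
support is a linear combination of the evaluations $\delta_z$, $z\in\supp m$.

\begin{lemma} \label{lemma:glue}
Let $(O_t)_{t\in T}$ be an open cover of $Z$, and let $m_t\in M(Z)$ be such that
$\supp(m_t-m_{t'})$ is disjoint from $O_t\cap O_{t'}$ for all $t,t'\in T$. Then there
is $m\in M(Z)$ such that $\supp(m_t-m)$ is disjoint from $O_t$ for all $t\in T$.
\end{lemma}

\begin{proof}
Partition $Z$ into finitely many clopen sets $V_i\subseteq O_{t_i}$, and put
$m(h)=\sum_i m_{t_i}(h1_{V_i})$. For clopen $V\subseteq O_t$, one has
$m(V)=\sum_i m_{t_i}(V\cap V_i)=\sum_i m_t(V\cap V_i)=m_t(V)$.
\end{proof}

We now describe the construction. Put $Y=X\times(2^T)^T$ and $W=X\times2^T$, and let
\begin{equation}
Z=\{(x,(I_t)_{t\in T})\in Y\mid t\in I_t\in\mathcal P_x\text{ for every } t\in T\}.
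\end{equation}
By Lemma~\ref{lemma:tall}(a), $Z$ is compact. Define continuous maps
$r\colon Z\rightarrow X$ and $e_t\colon Z\rightarrow W$ by $r(z)=x$ and
$e_t(z)=(x,I_t)$, where $z=(x,(I_t)_{t\in T})$. By Lemma~\ref{lemma:tall}(b), the
point $z_x=(x,(\{t\})_{t\in T})$ lies in $Z$ for every $x\in X$. The sets $I_t$ of a
point of $Z$ cover $T$, so by the same lemma infinitely many of them are distinct.
In other words,
\begin{equation} \label{eq:infinite}
\bigcap_{t\in T}e_t^{-1}(\Phi)=\emptyset\quad\text{for every finite }\Phi\subseteq W.
\end{equation}

We work in the compact group $K_R=M(Z)^T$. Its dual is $A=\bigoplus_{t\in T}D(Z)$,
where $f=(f_t)\in A$ acts on $\mu=(\mu_t)\in K_R$ by $f(\mu)=\sum_t\mu_t(f_t)$. Let
$\Delta\colon M(Z)\rightarrow K_R$ be the diagonal embedding, and define
$r_*\colon M(Z)\rightarrow M(X)$ by $(r_*m)(g)=m(g\circ r)$. Consider the compact
subgroups
\begin{align}
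N&=\Delta(M(Z)),\qquad N_0=\Delta(\ker r_*),\\
F_w&=\{\mu\in K_R\mid\supp\mu_t\subseteq e_t^{-1}(w)\text{ for every }t\in T\}
\qquad(w\in W),
\end{align}
and let $F$ be the subgroup generated by all the $F_w$. We set
\begin{equation}
C_R=N_0\cup\bigcup_{w\in W}F_w,\qquad H_R=\langle C_R\rangle=F+N_0,\qquad
\iota(x)=\Delta(\delta_{z_x}).
\end{equation}

\begin{lemma} \label{lemma:F}
\mbox{}
\begin{enumerate}
\item An element $\mu\in K_R$ belongs to $F$ if and only if there is a finite set
$\Phi\subseteq W$ such that $\supp\mu_t\subseteq e_t^{-1}(\Phi)$ for every $t\in T$.
\item The formula $\lambda(\nu+\Delta m)=r_*m$ $(\nu\in F,\ m\in M(Z))$ defines a
homomorphism $\lambda\colon F+N\rightarrow M(X)$ with kernel $H_R$, and
$\lambda(\iota(x))=\delta_x$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Necessity is clear. For sufficiency, we may assume that $\Phi\neq\emptyset$.
Partition $W$ into clopen sets $W_w\ni w$ $(w\in\Phi)$, and define $\mu^w\in F_w$ by
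$\mu^w_t(V)=\mu_t(V\cap e_t^{-1}(W_w))$. Then $\mu=\sum_{w\in\Phi}\mu^w$.

(b) If $\Delta m\in F$, then $\supp m=\emptyset$ by (a) and (\ref{eq:infinite}). Thus,
$F\cap N=\{0\}$, and the statement follows.
\end{proof}

For $f\in A$, we put $\Sigma f=\sum_tf_t\in D(Z)$, and we call
\begin{equation}
\sh(f)=\{e_t(z)\mid t\in T,\ z\in Z,\ f_t(z)\neq0\}\subseteq W
\end{equation}
the {\em shadow} of $f$. A sequence of sets is {\em point-finite} if each point lies
in only finitely many of its terms.

\begin{lemma} \label{lemma:null}
A sequence $(f^n)$ in $A$ is null on $H_R$ if and only if both of the following hold:
\begin{enumerate}[label={\rm(\roman*)}]
\item the sequence $(\sh(f^n))$ is point-finite;
\item for all large $n$, there is $g_n\in D(X)$ such that $\Sigma f^n=g_n\circ r$.
\end{enumerate}
\end{lemma}

\begin{proof}
If a sequence of characters is null on a compact subgroup, then almost all of its
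terms vanish on that subgroup. This follows from dominated convergence, because
$e^{2\pi iu}$ has Haar integral $0$ for each non-zero character $u$ of a compact
group. So it suffices to find the annihilators of the groups $F_w$ and $N_0$.

If $w\notin\sh(f)$, then each $f_t$ vanishes on $e_t^{-1}(w)$, and $f$ annihilates
$F_w$. If $w=e_t(z)$ and $f_t(z)\neq0$, then the element with $\delta_z$ in
coordinate $t$ and $0$ elsewhere lies in $F_w$, and is not annihilated by $f$.
Finally, $f(\Delta m)=m(\Sigma f)$, and $\ker r_*$ is the annihilator of the subspace
$\{g\circ r\mid g\in D(X)\}$ of $D(Z)$. Hence, $f$ annihilates $N_0$ if and only if
$\Sigma f$ belongs to this subspace.
\end{proof}

The upper bound on the $\g$-closure does not depend on which of the families
$\mathcal P_x$ are tall.

\begin{proposition} \label{prop:upper}
$\g_{K_R}(H_R)\subseteq F+N$.
\end{proposition}

\begin{proof}
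Let $\mu\in\g_{K_R}(H_R)$, and consider the following family of subsets of $W$:
\begin{equation}
\mathcal E=\bigl\{\{e_t(z),e_{t'}(z)\}\bigm| t,t'\in T,\
z\in\supp(\mu_t-\mu_{t'})\bigr\}.
\end{equation}
We claim that $\mathcal E$ does not have infinitely many pairwise disjoint members.
Assume that $E_n=\{e_{t_n}(z_n),e_{t'_n}(z_n)\}$ $(n\geq1)$ are pairwise disjoint,
where $z_n\in\supp(\mu_{t_n}-\mu_{t'_n})$; in particular, $t_n\neq t'_n$. After
passing to a subsequence, $e_{t_n}(z_n)\longrightarrow w$,
$e_{t'_n}(z_n)\longrightarrow w'$, and no $E_n$ contains $w$ or $w'$. Fix a metric on
$W$, and let $U_n$ be the open $\frac1n$-neighborhood of $E_n$ with the points $w$
and $w'$ removed. The sequence $(U_n)$ is point-finite, since a point lying in
infinitely many $U_n$ would have to be $w$ or $w'$.

The set $e_{t_n}^{-1}(U_n)\cap e_{t'_n}^{-1}(U_n)$ is a neighborhood of $z_n$, so it
contains a clopen set $V_n$ with $\mu_{t_n}(V_n)\neq\mu_{t'_n}(V_n)$. Let $f^n\in A$
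have $1_{V_n}$ in coordinate $t_n$, $-1_{V_n}$ in coordinate $t'_n$, and $0$
elsewhere. Then $\sh(f^n)\subseteq U_n$ and $\Sigma f^n=0$, so $(f^n)$ is null on
$H_R$ by Lemma~\ref{lemma:null}. But $f^n(\mu)$ is a non-zero element of $\F$ for
every $n$. This contradiction proves the claim.

Let $\Phi$ be the union of a maximal pairwise disjoint subfamily of $\mathcal E$. It
is finite, and it meets every member of $\mathcal E$. By (\ref{eq:infinite}), the open
sets $O_t=Z\setminus e_t^{-1}(\Phi)$ cover $Z$. By the choice of $\Phi$, the set
$\supp(\mu_t-\mu_{t'})$ is disjoint from $O_t\cap O_{t'}$. Lemma~\ref{lemma:glue} now
provides $m\in M(Z)$ such that $\supp(\mu_t-m)\subseteq e_t^{-1}(\Phi)$ for every
$t$. Therefore, $\mu-\Delta m\in F$ by Lemma~\ref{lemma:F}(a).
\end{proof}

\begin{proposition} \label{prop:diagonal}
\mbox{}
\begin{enumerate}
\item If $\Delta m\in\g_{K_R}(H_R)$, then $\supp r_*m$ is a finite subset of $Q_R$.
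\item If $x\in Q_R$, then $\iota(x)\in\g_{K_R}(H_R)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Given clopen sets $B_n\subseteq X$ and $t_n\in T$, let $f^n\in A$ have
$1_{B_n}\circ r$ in coordinate $t_n$ and $0$ elsewhere. Condition (ii) of
Lemma~\ref{lemma:null} holds, and
\begin{equation}
f^n(\Delta m)=(r_*m)(B_n),\qquad
\sh(f^n)\subseteq\{(x,I)\mid x\in B_n,\ t_n\in I\in\mathcal P_x\}.
\end{equation}
It therefore suffices, when the conclusion fails, to choose $B_n$ and $t_n$ so that
$(r_*m)(B_n)\neq0$ for all $n$ and the shadows are point-finite.

If $\supp r_*m$ is infinite, then the sets $B_n$ can be chosen pairwise disjoint, and
any $t_n$ will do. Suppose next that $\supp r_*m$ contains a point $x_0\notin Q_R$.
Choose $B_n$ of non-zero measure inside $\{x\mid x|n=x_0|n\}$. By
Lemma~\ref{lemma:tall}(c), there are distinct $t_n\in T$ such that each member of
$\mathcal P_{x_0}$ contains only finitely many of them. A point $(x,I)$ in infinitely
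many shadows would satisfy $x=x_0$, $I\in\mathcal P_{x_0}$, and $t_n\in I$ for
infinitely many $n$, which is impossible.

(b) Let $(f^n)$ be null on $H_R$. By Lemma~\ref{lemma:null}, we may assume that
$\Sigma f^n=g_n\circ r$ for all $n$, so that $f^n(\iota(x))=g_n(x)$. Assume that the
set $J=\{n\mid g_n(x)\neq0\}$ is infinite. We claim that for each $n\in J$ there is
$t_n\in T$ such that
\begin{equation} \label{eq:diagonal}
(x,I)\in\sh(f^n)\quad\text{whenever}\quad t_n\in I\in\mathcal P_x.
\end{equation}
Otherwise, for every $t\in T$ we can pick $I_t\in\mathcal P_x$ with $t\in I_t$ and
$(x,I_t)\notin\sh(f^n)$. Then $z=(x,(I_t)_{t\in T})$ belongs to $Z$, and $f^n_t(z)=0$
for every $t$. Thus, $g_n(x)=(\Sigma f^n)(z)=0$, contrary to $n\in J$.

Some $I\in\mathcal P_x$ contains $t_n$ for infinitely many $n\in J$. Indeed, if
$\{t_n\mid n\in J\}$ is finite, then a singleton does, and otherwise we use that
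$\mathcal P_x$ is tall. By (\ref{eq:diagonal}), the point $(x,I)$ lies in infinitely
many shadows, which contradicts Lemma~\ref{lemma:null}. Hence, $f^n(\iota(x))=0$ for
all large $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Fp}]
Since restriction maps $D(Y)$ onto $D(Z)$, we may identify $M(Z)$ with the group of
measures on $Y$ whose support lies in $Z$. Then $K_R$ is a closed subgroup of
$K=M(Y)^T$, and a recursive basis of $\bigoplus_{t\in T}D(Y)$ identifies $K$ with
$\F^\omega$. Neither $K$ nor the continuous injection $\iota\colon X\rightarrow K$
depends on $R$.

The measures $\delta_x$ are linearly independent, so (b) follows from
Lemma~\ref{lemma:F}(b). By (\ref{eq:closed}) and Propositions~\ref{prop:upper}
and~\ref{prop:diagonal}, the group $\g_K(H_R)$ lies between $H_R=\ker\lambda$ and
$F+N$, and its image under $\lambda$ is the span of $\{\delta_x\mid x\in Q_R\}$. This
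proves (c).

For (a), observe that $\mu\in K$ belongs to $F_w$ if and only if, for every $t\in T$
and every clopen $V\subseteq Y$,
\[
\mu_t(V)=0\qquad\text{or}\qquad\exists z\ (z\in V\cap Z\text{ and }e_t(z)=w).
\]
Similarly, $\mu\in N_0$ if and only if all the $\mu_t$ are equal, they vanish on the
clopen sets that depend only on the coordinate $x$, and for every clopen
$V\subseteq Y$, either $\mu_t(V)=0$ or $\exists z\ (z\in V\cap Z)$. By
Lemma~\ref{lemma:tall}(a), the relation $z\in Z$ is effectively closed in $(R,z)$.
Effectively closed relations on Cantor spaces are preserved by finite unions, by
recursive intersections, and (by compactness) by existential quantification over a
Cantor space. As $z$ and $w$ range over the Cantor spaces $Y$ and $W$, the relation
$\mu\in C_R$ is effectively closed in $(R,\mu)$.
\end{proof}

\section{Kronecker sets}
\label{sect:kronecker}

The construction above relies on a large supply of compact subgroups, which the
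circle does not have. In this section, we show how to imitate compact groups inside
the group generated by a Kronecker set.

A compact subset $E$ of a locally compact abelian group $G$ is a {\em Kronecker set}
if every continuous map $E\rightarrow\T$ is a uniform limit of restrictions of
characters of $G$. In this case, $\langle E\rangle$ is the free abelian group on $E$
(cf.~\cite[5.1.4]{Rud2}). B\'{\i}r\'o \cite{Biro} and Gabriyelyan \cite{Gab1} used such
groups as examples of $F_\sigma$ subgroups that are not of the form
$s_{\underline u}(G)$. If $E$ is homeomorphic to the Cantor set, then it maps
continuously onto any compact metrizable abelian group $K$, and such a map extends to
a homomorphism $\langle E\rangle\rightarrow K$.

\begin{theorem} \label{thm:transfer}
Let $E$ be a Kronecker Cantor set in a locally compact abelian group $G$, and let $K$
be a compact metrizable abelian group. Let $\pi\colon\langle E\rangle\rightarrow K$ be
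a homomorphism that maps $E$ continuously onto $K$. Then:
\begin{enumerate}
\item $\g_G(\pi^{-1}(H))=\pi^{-1}(\g_K(H))$ for every $H\leq K$;
\item for every compact $C\subseteq K$, the group $\pi^{-1}(\langle C\rangle)$ is
generated by the compact set
\[
C^*=(E\cap\pi^{-1}(C))\cup\{a+b-c\mid a,b,c\in E,\ \pi(a)+\pi(b)=\pi(c)\}.
\]
\end{enumerate}
\end{theorem}

Note that $\pi$ is not assumed to be continuous on $\langle E\rangle$. We need two
lemmas. The first one is proved by a support argument familiar from the theory of
function spaces.

\begin{lemma} \label{lemma:kronecker}
If $E\subseteq G$ is a Kronecker Cantor set, then $\langle E\rangle$ is $\g$-closed
in $G$.
\end{lemma}

\begin{proof}
Let $y\in\g_G(\langle E\rangle)$. If two sequences of characters converge uniformly
on $E$ to the same $f\in C(E,\T)$, then their difference is null on
$\langle E\rangle$, and so it tends to $0$ at $y$. Applying this also to pairs of
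subsequences, we see that $\varphi(f)=\lim u_n(y)$ exists whenever
$u_n\longrightarrow f$ uniformly on $E$, and that it depends only on $f$. The map
$\varphi\colon C(E,\T)\rightarrow\T$ is a homomorphism, and $\varphi(u|_E)=u(y)$ for
$u\in\hat G$. Moreover,
\begin{equation} \label{eq:pointwise}
\varphi(f_n)\longrightarrow0\quad\text{whenever}\quad f_n\longrightarrow0
\text{ pointwise on }E.
\end{equation}
To see this, choose $u_n\in\hat G$ within $\frac1n$ of $f_n$ on $E$ such that
$\|u_n(y)-\varphi(f_n)\|<\frac1n$, and note that $(u_n)$ is null on $\langle E\rangle$.

Call a clopen set $V\subseteq E$ {\em negligible} if $\varphi(f)=0$ for every $f$ that
vanishes outside $V$, and let $\Phi$ be the set of points that lie in no negligible
set. If $\Phi$ were infinite, there would be functions $f_n$ with pairwise disjoint
supports and $\varphi(f_n)\neq0$. Suitable integer multiples of them would satisfy
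$\|\varphi(f_n)\|\geq\frac14$, contrary to (\ref{eq:pointwise}). So $\Phi$ is finite.

By compactness, every clopen set disjoint from $\Phi$ is negligible. If $f$ vanishes
on $\Phi$, then $f$ is the uniform limit of functions that vanish on clopen
neighborhoods of $\Phi$, and so $\varphi(f)=0$ by (\ref{eq:pointwise}). Pick pairwise
disjoint clopen sets $V_a\ni a$ $(a\in\Phi)$. By (\ref{eq:pointwise}), the endomorphism
$\theta\mapsto\varphi(\theta1_{V_a})$ of $\T$ is continuous, so it is multiplication
by an integer $k_a$. It follows that $\varphi(f)=\sum_{a\in\Phi}k_af(a)$ for every $f$.
Since characters separate the points of $G$, we conclude that
$y=\sum_{a\in\Phi}k_aa$.
\end{proof}

The second lemma rests on the Fourier-analytic argument used in linearity testing
(cf.~\cite{BCHKS}).

\begin{lemma} \label{lemma:stable}
Let $K$ be a compact metrizable abelian group, and let $f_n\colon K\rightarrow\T$ be
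Borel maps such that $f_n(\xi)+f_n(\eta)-f_n(\xi+\eta)\longrightarrow0$ for all
$\xi,\eta\in K$. Then there are $v_n\in\hat K$ such that
$f_n(\xi)-v_n(\xi)\longrightarrow0$ for every $\xi\in K$.
\end{lemma}

\begin{proof}
Put $\phi_n=e^{2\pi if_n}$, and integrate with respect to the Haar probability
measure. By Parseval's identity and dominated convergence,
\[
\sum_{v\in\hat K}|\hat\phi_n(v)|^2\,\hat\phi_n(v)
=\iint\phi_n(\xi)\phi_n(\eta)\overline{\phi_n(\xi+\eta)}\,d\xi\,d\eta
\longrightarrow1.
\]
As $\sum_v|\hat\phi_n(v)|^2=1$, there are $v_n\in\hat K$ with
$\operatorname{Re}\hat\phi_n(v_n)\longrightarrow1$. The functions
$\psi_n=e^{2\pi i(f_n-v_n)}$ then satisfy
$\int|\psi_n-1|^2=2-2\operatorname{Re}\hat\phi_n(v_n)\longrightarrow0$. For all
$\xi,\eta\in K$,
\[
|\psi_n(\xi)-1|\leq|\psi_n(\xi)\psi_n(\eta)-\psi_n(\xi+\eta)|
+|\psi_n(\xi+\eta)-1|+|\psi_n(\eta)-1|.
\]
Fix $\xi$, and integrate in $\eta$. The integral of the first term on the right tends
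to $0$ by dominated convergence, and so do the other two by the $L^2$ estimate. Hence,
$\psi_n(\xi)\longrightarrow1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
Let $\sigma\colon K\rightarrow E$ be a Borel map with $\pi\circ\sigma=\operatorname{id}_K$.
(Identify $E$ with $2^\omega$, and take the lexicographically least point of each
fiber.)

(a) Let $y\in\g_G(\pi^{-1}(H))$. By Lemma~\ref{lemma:kronecker},
$y\in\langle E\rangle$. Let $(v_n)$ be a sequence in $\hat K$ that is null on $H$, and
choose $u_n\in\hat G$ within $\frac1n$ of $v_n\circ\pi$ on $E$. Then
\begin{equation} \label{eq:uv}
u_n-v_n\circ\pi\longrightarrow0\quad\text{pointwise on }\langle E\rangle.
\end{equation}
So $(u_n)$ is null on $\pi^{-1}(H)$. Thus, $u_n(y)\longrightarrow0$, and hence
$v_n(\pi(y))\longrightarrow0$. This shows that $\pi(y)\in\g_K(H)$.

Conversely, let $(u_n)$ be a sequence in $\hat G$ that is null on $\pi^{-1}(H)$. It is
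null on $\ker\pi$, which contains all the elements
$\sigma(\xi)+\sigma(\eta)-\sigma(\xi+\eta)$. By Lemma~\ref{lemma:stable}, there are
$v_n\in\hat K$ with $u_n\circ\sigma-v_n\longrightarrow0$ pointwise on $K$. Since
$y-\sigma(\pi(y))\in\ker\pi$ for every $y\in\langle E\rangle$, we again obtain
(\ref{eq:uv}). Therefore, $(v_n)$ is null on $H$, and thus on $\g_K(H)$. By
(\ref{eq:uv}), $(u_n)$ is null on $\pi^{-1}(\g_K(H))$, as required.

(b) Let $B\leq\ker\pi$ be generated by the second set in the definition of $C^*$. It
suffices to show that $\ker\pi\leq B$. The map $\bar\sigma(\xi)=\sigma(\xi)+B$ is a
homomorphism $K\rightarrow\langle E\rangle/B$; in particular, $\sigma(0)\in B$. For
$a\in E$, one has $a+\sigma(0)-\sigma(\pi(a))\in B$, and so $\bar\sigma(\pi(a))=a+B$.
Thus, $\bar\sigma\circ\pi$ is the quotient map, whose kernel is $B$.
\end{proof}

Kronecker Cantor sets in the circle are classical. For Theorem~\ref{thm:indep}, we
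need a computable one.

\begin{lemma} \label{lemma:computable}
There is a computable topological embedding $\kappa\colon\F_p^\omega\rightarrow\T$
whose image is a Kronecker set.
\end{lemma}

\begin{proof}
Let $(g_n)_{n\geq2}$ be a recursive list of the locally constant functions
$\F_p^\omega\rightarrow\mathbb Q\cap[0,1)$ in which each of them occurs infinitely
often, and put
\[
\kappa(\xi)=\sum_{n\geq2}\frac{\lfloor ng_n(\xi)\rfloor}{n!}+\Z .
\]
Since $\sum_{m>n}(m-1)/m!=1/n!$, the map $\kappa$ is continuous and computable, and
$\|(n-1)!\,\kappa(\xi)-g_n(\xi)\|\leq\frac1n$ for all $\xi$. So every continuous map
$\F_p^\omega\rightarrow\T$ is a uniform limit of integer multiples of $\kappa$. Hence,
$\kappa$ is injective, and its image is a Kronecker set.
\end{proof}

A combination of Theorem~\ref{thm:transfer}(a) and Lemma~\ref{lemma:computable} gives
the universality of the circle.

\begin{corollary}
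For every compact metrizable abelian group $K$, the lattice of $\g$-closed subgroups
of $K$ is isomorphic to an interval in the lattice of $\g$-closed subgroups of\/ $\T$,
namely, to $[\ker\pi,\langle E\rangle]$. \qed
\end{corollary}

\section{Application I: The complexity of the $\g$-closure}
\label{sect:complexity}

We first carry Theorem~\ref{thm:Fp} over to all non-discrete locally compact abelian
groups.

\begin{proposition} \label{prop:lca}
Let $G$ be a non-discrete locally compact abelian group. There are a prime $p$, a
topological embedding $\iota'\colon X\rightarrow G$, and sets $C'_R\subseteq G$
$(R\in\mathcal R)$ such that, with $H'_R=\langle C'_R\rangle$:
\begin{enumerate}
\item $\{(R,y)\mid y\in C'_R\}$ is compact;
\item the cosets $\iota'(x)+H'_R$ $(x\in X)$ are independent elements of order $p$ in
$G/H'_R$;
\item $\g_G(H'_R)=H'_R+\langle\iota'(Q_R)\rangle$.
\end{enumerate}
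If $G=\T$, then $p$ can be any prime, and one can arrange that $C'_R$ is effectively
closed whenever $R$ is recursive.
\end{proposition}

\begin{proof}
If every neighborhood of $0$ in $G$ contains an element of infinite order, then $G$
contains a Kronecker Cantor set \cite[5.2.2]{Rud2}. Otherwise, $G$ has a closed
subgroup isomorphic to $(\Z/q\Z)^\omega$ for some $q>1$ \cite[2.5.5]{Rud2}, and hence
one isomorphic to $\F_p^\omega$ for some prime $p$. In the second case, the statement
follows from Theorem~\ref{thm:Fp} and (\ref{eq:closed}).

In the first case, let $p$ be any prime, and let $\kappa$ be a homeomorphism of
$K=\F_p^\omega$ onto a Kronecker set $E\subseteq G$. Extend $\kappa^{-1}$ to a
homomorphism $\pi\colon\langle E\rangle\rightarrow K$. With $\iota$ and $C_R$ as in
Theorem~\ref{thm:Fp}, put $\iota'=\kappa\circ\iota$ and
\begin{equation} \label{eq:Cprime}
C'_R=\kappa(C_R)\cup\{\kappa(\xi)+\kappa(\eta)-\kappa(\xi+\eta)\mid\xi,\eta\in K\}.
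\end{equation}
Then (a) follows from Theorem~\ref{thm:Fp}(a). By Theorem~\ref{thm:transfer}, one has
$H'_R=\pi^{-1}(H_R)$, and the isomorphism $\langle E\rangle/H'_R\cong K/H_R$ induced
by $\pi$ carries $\g_G(H'_R)/H'_R$ onto $\g_K(H_R)/H_R$. It also carries
$\iota'(x)+H'_R$ to $\iota(x)+H_R$. This proves (b) and (c).

For $G=\T$, take $\kappa$ from Lemma~\ref{lemma:computable}. If $R$ is recursive, then
$C_R$ is effectively closed. The image of an effectively closed subset of a Cantor
space under a computable map into $\T$ is effectively closed, by compactness. So
(\ref{eq:Cprime}) shows that $C'_R$ is effectively closed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:realize}]
Choose $R$ with $Q=Q_R$, and take $\iota'$ and $H'_R$ from
Proposition~\ref{prop:lca}. Both assertions follow from (b) and (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
The spaces $G$, $\hat G^\omega$ and $\mathcal K(G)$ are Polish. For $C\in\mathcal K(G)$
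and $y\in G$,
\[
y\in\g_G(\langle C\rangle)\iff\forall\underline u\in\hat G^\omega\
\bigl[\,y\in s_{\underline u}(G)\ \text{ or }\
\exists c\ (c\in C\text{ and }c\notin s_{\underline u}(G))\,\bigr].
\]
The relation $y\in s_{\underline u}(G)$ is Borel in $(y,\underline u)$, so this is a
$\bPi^1_2$ condition on $(C,y)$. The relation $y\in\langle C\rangle$ is $F_\sigma$.
Now $\langle C\rangle$ is $\g$-closed if and only if every $y\in G$ satisfies
$y\in\langle C\rangle$ or $y\notin\g_G(\langle C\rangle)$, which is a $\bPi^1_3$
condition on $C$.

Conversely, let $B\subseteq2^\omega$ be $\bPi^1_3$. There is a tree $S$ on
$2\times2\times2\times\omega$ such that
\[
a\notin B\iff\exists x\in2^\omega\ \forall y\in2^\omega\ \exists\gamma\in\omega^\omega\
\forall j\geq1\ (a|j,x|j,y|j,\gamma|j)\in S.
\]
Let $R(a)\in\mathcal R$ consist of the triples $(s,t,c)$ of length $j\geq1$ with
$(a|j,s,t,c)\in S$. The map $a\mapsto R(a)$ is continuous, and $a\in B$ if and only if
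$Q_{R(a)}=\emptyset$. By Proposition~\ref{prop:lca}, this holds if and only if
$\langle C'_{R(a)}\rangle$ is $\g$-closed. By Proposition~\ref{prop:lca}(a), the set
$\{R\mid C'_R\subseteq U\}$ is open for every open $U\subseteq G$, and so
$R\mapsto C'_R$ is a Borel map into $\mathcal K(G)$. Thus, $a\mapsto C'_{R(a)}$ is a
Borel reduction of $B$ to the set in question. The last assertion follows, because
$\bSigma^1_3$ is closed under Borel preimages and does not contain $\bPi^1_3$.
\end{proof}

For Polishable subgroups, the Baire category theorem removes the quantifier over
sequences. The use of quasi-convex hulls follows Dikranjan and Kunen \cite{DK}.

\begin{proof}[Proof of Theorem~\ref{thm:polishable}]
We use the elementary fact that if $\|j\theta\|\leq\frac14$ for $j=1,\dots,m$, then
$\|\theta\|\leq\frac1{4m}$.

Suppose that, for some $k$, the point $y$ lies in none of the sets $\qc(U_k\cup D_n)$.
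Choose $u_n\in\hat G$ with $\|u_n\|\leq\frac14$ on $U_k\cup D_n$ and
$\|u_n(y)\|>\frac14$. Given $h\in H$ and $m\geq1$, pick $d\in\bigcup_nD_n$ such that
$j(h-d)\in U_k$ for $j=1,\dots,m$. For large $n$, the set $D_n$ contains
$d,2d,\dots,md$, and then $\|u_n(h)\|\leq\|u_n(h-d)\|+\|u_n(d)\|\leq\frac1{2m}$. So
$(u_n)$ is null on $H$, and $y\notin\g_G(H)$.

Conversely, let $(u_n)$ be null on $H$, and suppose that $u_n(y)$ does not tend to $0$.
After passing to a subsequence and multiplying by a fixed integer, we may assume that
$\|u_n(y)\|>\frac14$ for all $n$. The sets
$\{h\in H\mid\|u_n(h)\|\leq\frac18\text{ for all }n\geq l\}$ $(l\in\omega)$ are closed
in the Polish topology and cover $H$, so one of them has non-empty interior. Taking
differences, we find $k$ and $l$ such that $\|u_n\|\leq\frac14$ on $U_k$ for all
$n\geq l$. For each $m$, also $\|u_n\|\leq\frac14$ on $D_m$ when $n$ is large.
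Therefore, $y\notin\qc(U_k\cup D_m)$ for every $m$.
\end{proof}

If $H$ is countable, one can take $U_k=\{0\}$. In a compact group, the quasi-convex
hull of a finite set lies in the subgroup that the set generates (cf.~\cite{DK}). So
Theorem~\ref{thm:countable} is the special case of Theorem~\ref{thm:polishable} in
which the Polish topology is discrete.

\section{Application II: Precompact topologies on the integers}
\label{sect:integers}

Each lightface $\Pi^1_2$ formula $\varphi(x)$ has a normal form: one can write down a
recursive $R$ such that ZFC proves $Q_R=\{x\in2^\omega\mid\varphi(x)\}$. The
constructions in Theorem~\ref{thm:Fp}, Lemma~\ref{lemma:computable} and
(\ref{eq:Cprime}) turn an algorithm for $R$ into an algorithm for $C'_R\subseteq\T$,
and their properties were proved in ZFC. The subgroup $\langle C'_R\rangle$ contains
$pE$, so it is infinite, and hence dense in $\T$. With $p=2$,
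Proposition~\ref{prop:lca} thus yields:

\begin{corollary} \label{cor:formula}
For every $\Pi^1_2$ formula $\varphi(x)$, there is an algorithm defining an
effectively closed set $C\subseteq\T$ for which ZFC proves: $\langle C\rangle$ is dense
in $\T$, and $\g_\T(\langle C\rangle)/\langle C\rangle$ is a vector space over $\F_2$
with a basis indexed by $\{x\in2^\omega\mid\varphi(x)\}$. \qed
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{thm:indep}]
We apply Corollary~\ref{cor:formula} to three formulas. The facts that we use can be
found in \cite[Chapter~25]{Jech}.

(a) By a theorem of G\"odel, $2^\omega\cap\mathsf L$ is $\Sigma^1_2$. Let $\varphi(x)$
say that $x\notin\mathsf L$.

(b) By a theorem of Solovay, there is a $\Pi^1_2$ formula $\varphi(x)$ that is
satisfied by $0^\#$ alone if $0^\#$ exists, and by no real otherwise.

(c) By the uniformization theorem for $\Pi^1_1$ relations, $2^\omega\cap\mathsf L$ is
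the one-to-one projection of a $\Pi^1_1$ subset of
$2^\omega\times2^\omega\cong2^\omega$. Let $\varphi$ define this subset. Its
cardinality is that of $\omega_1^{\mathsf L}$, and an infinite-dimensional vector
space over $\F_2$ has the same cardinality as its basis.
\end{proof}

For example, after $\aleph_2$ Cohen reals are added to $\mathsf L$, the index of $H_3$
in its $\g$-closure lies strictly between $\aleph_0$ and the continuum.

We conclude by returning to the language of \cite{Luk}. Every $\Pi^1_3$ sentence can
be written as $\neg\exists x\,\varphi(x)$ with $\varphi$ a $\Pi^1_2$ formula. Moreover,
$\tau_H$ is Hausdorff when $H$ is dense. So Corollary~\ref{cor:formula} and
\cite[4.1]{Luk} give:

\begin{corollary}
For every $\Pi^1_3$ sentence $\psi$, there is an effectively closed set $C\subseteq\T$
such that ZFC proves the equivalence of the following statements:
\begin{enumerate}[label={\rm(\roman*)}]
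\item $\psi$;
\item every sequentially continuous character of the precompact Hausdorff group
$(\Z,\tau_{\langle C\rangle})$ is continuous. \qed
\end{enumerate}
\end{corollary}

\end{document}
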